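# ALTERNATING SUMS OF FACE VOLUMES OF LATTICE POLYTOPES WITH SIMPLE FACETS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove Di Rocco's conjecture that the invariants $c_t(P)$ of a simple lattice polytope are nonnegative. It is enough that the facets of $P$ be simple, so the result also covers simplicial polytopes and all polytopes of dimension three. In the same generality, we determine when $c_t(P)=0$.

2020 *Mathematics Subject Classification.* 52B20, 14M25.

## INTRODUCTION

Let $P$ be a lattice polytope of dimension $n\geq 1$. For an integer $t\geq 1$ set
$$c_t(P):=\sum_{F}(-1)^{n-\dim F}\,\frac{(\dim F+t)!}{(\dim F)!}\,\operatorname{Vol}(F),$$
where $F$ runs over the nonempty faces of $P$ and $\operatorname{Vol}$ is the normalized volume. When $P$ is smooth, $c_1(P)$ is the degree of the discriminant of its lattice points.

Di Rocco [DR06] proved that $c_t(P)\geq 0$ for smooth polytopes, and conjectured the same for all simple polytopes. Our first result proves this conjecture, under a weaker hypothesis.

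**Theorem 3.1.** *Let $P$ be a lattice polytope whose facets are simple. Then $c_t(P)\geq 0$ for every $t\geq 1$.*

The hypothesis holds for simple, simplicial and cubical polytopes, and for every polytope of dimension at most three. Some hypothesis is needed: Joswig and Paffenholz [JP11] found that $c_1=-1$ for the lattice pyramid over the unit $3$-cube.

Beyond the smooth case, the inequality $c_1(P)\geq 0$ was known for quasi-smooth configurations [GKZ94, Ch. 11, Theorem 1.6] and for simplices [DN10, Proposition 3.2]. In [DNV12], $c_1(P)$ is expressed, for $P$ simple, through the interior lattice points of dilated faces. The case of general simple polytopes is recorded as open in [DN10] and [JP11].

The proof writes $c_t(P)$ as a positive combination of Newton numbers, attached to the simplices of a triangulation of $P$. We show in Section 2 that such a number is nonnegative whenever the proper faces of the underlying cone are simplicial.

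Combining this with the factorization of the principal determinant gives a lower bound for $c_1(P)$. Let $f_0$ and $f_1$ be the numbers of vertices and edges of $P$. Note that $2f_1-nf_0\geq 0$, with equality exactly when $P$ is simple.

**Theorem 3.2.** *Let $P$ be a lattice polytope whose facets are simple, let $A$ be a set of lattice points with convex hull $P$, and let $\Delta_A$ be its discriminant. Then*
$$c_1(P)\geq \deg\Delta_A+2f_1-nf_0 .$$

We then turn to the case of equality. By [DR06], a smooth polytope has $c_1(P)=0$ exactly when its toric variety is a linear $\mathbb P^m$-bundle with $2m>n$. In general the answer involves the twisted Cayley sums of [CDR08] and an arithmetic invariant of a lattice simplex $S$. This invariant, $w(S)$, is the largest number of nonzero coordinates of a lattice point in the half-open fundamental parallelepiped of $S$. See Definitions 4.1 and 4.2.

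**Theorem 5.1.** *Let $P$ be a lattice polytope of dimension $n$ whose facets are simple, and let $t\geq 1$. Then $c_t(P)=0$ if and only if $P$ is a twisted Cayley sum over a lattice simplex $S$ with*
$$2\dim S-w(S)-n\geq t .$$

In particular such a polytope has lattice width one (Corollary 5.2). We do not assume that $P$ is very ample, nor that its lattice points generate the lattice. Example 5.3 lists all lattice polytopes with $c_1=0$ up to dimension three. In the last section we give a weighted form of the conjecture which holds for every lattice polytope.

## Contents

1. Notation and preliminaries
2. Newton numbers of fans
3. Nonnegativity
4. Twisted Cayley sums over a simplex
5. The case of equality
6. Arbitrary polytopes

## 1. Notation and preliminaries

Throughout, $M$ is a lattice of rank $n\geq1$ and $P\subset M_{\mathbb R}$ is a lattice polytope of dimension $n$. Faces of $P$ are nonempty, and $P$ is one of them.

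**Volumes.** We set $\widetilde M:=M\oplus\mathbb Z$ and identify $x\in M_{\mathbb R}$ with $(x,1)\in\widetilde M_{\mathbb R}$. For $X\subseteq M_{\mathbb R}$, we write $\langle X\rangle$ for its linear span in $\widetilde M_{\mathbb R}$.

The volume of a lattice polytope $F$ is normalized so that a unimodular simplex of $M\cap\operatorname{Aff}(F)$ has volume $1$. In particular a point has volume $1$. For a lattice simplex $\rho$, $\operatorname{Vol}(\rho)$ is the index in $\widetilde M\cap\langle\rho\rangle$ of the subgroup generated by the vertices of $\rho$.

**The numbers $\delta_j$.** For $j\geq 0$ set
$$\delta_j(P):=\sum_F(-1)^{n-\dim F}\binom{\dim F+1}{j+1}\operatorname{Vol}(F).$$
Vandermonde's identity $\binom{k+t}{t}=\sum_j\binom{t-1}{j}\binom{k+1}{j+1}$ gives
$$c_t(P)=t!\sum_{j=0}^{t-1}\binom{t-1}{j}\delta_j(P).\tag{1}$$
In particular $c_1=\delta_0$.

**Cones and fans.** Our cones are rational and polyhedral, and they may contain lines. A cone is *simplicial* if it is linearly isomorphic to some $\mathbb R_{\geq0}^k\times\mathbb R^l$. It is *almost simplicial* if all its proper faces are simplicial.

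Let $N$ be a lattice and $C\subseteq N_{\mathbb R}$ a full-dimensional cone. A *marked fan* on $C$ is a fan $\Sigma$ of pointed simplicial cones with support $C$, together with a nonzero vector of $N$ on each ray. The vectors need not be primitive. If $F$ is a face of $C$, the cones of $\Sigma$ contained in $F$ form a fan $\Sigma_F$ with support $F$.

Let $\tau\subseteq P$ be a nonempty lattice polytope. We set $N_\tau:=\widetilde M/(\widetilde M\cap\langle\tau\rangle)$, and we call $C_\tau$ the image in $(N_\tau)_{\mathbb R}$ of the cone over $P$. The faces of $C_\tau$ correspond to the faces $F\supseteq\tau$ of $P$, and codimensions are preserved.

*Remark* 1.1. Let $G$ be the smallest face of $P$ containing $\tau$. Modulo its lineality space, the face of $C_\tau$ corresponding to $F$ is the transversal cone of $F$ along $G$. This cone is simplicial when $F$ is simple. Hence $C_\tau$ is almost simplicial when the facets of $P$ are simple.

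**Discriminants.** Let $A\subset M$ be a finite set with convex hull $P$. Its discriminant $\Delta_A$ is an irreducible equation of the dual of the complex projective toric variety $X_A$, if this dual is a hypersurface. Otherwise $\Delta_A=1$. For a face $G$ we write $\Delta_G:=\Delta_{A\cap G}$. When $G$ is a vertex, $\Delta_G$ is the corresponding coefficient, so it has degree $1$.

Let $i(G)$ be the index in $\widetilde M\cap\langle G\rangle$ of the subgroup generated by $A\cap G$. For $G\neq P$, let $\Gamma_G\subset C_G$ be the Minkowski sum of $C_G$ and the convex hull of the image of $A\smallsetminus G$.

For $F\supsetneq G$, take the face of $C_G$ corresponding to $F$, and let $u(G,F)$ be the normalized volume of the part of it lying outside $\Gamma_G$. We also set $u(G,G):=1$.

**Theorem 1.2** ([GKZ94], Ch. 10, Theorem 1.2). *For every face $F$, the polynomial*
$$E_F:=\prod_{G\subseteq F}\Delta_G^{\,i(G)\,u(G,F)}$$
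*is, up to sign, the $i(F)$-th power of the principal determinant of $A\cap F$. In particular $\deg E_F=(\dim F+1)\operatorname{Vol}(F)$.*

In [GKZ94], indices and volumes refer to the lattice $L$ generated by $A\cap F$, while we use $L':=\widetilde M\cap\langle F\rangle$. This change multiplies $\operatorname{Vol}(F)$ by $i(F)=[L':L]$. It multiplies each exponent by the same number, because
$$[L':L]=\big[L'\cap\langle G\rangle:L\cap\langle G\rangle\big]\cdot\big[L'/(L'\cap\langle G\rangle):L/(L\cap\langle G\rangle)\big].$$

We also need the following part of the description of dual defects by Furukawa and Ito. In this form it does not depend on the lattice generated by $A$.

**Theorem 1.3** ([FI21], Theorem 1.3). *Suppose that $\Delta_A=1$. Then there are a partition $A=A_0\sqcup\dots\sqcup A_k$ into nonempty sets and a linear subspace $Z\subset M_{\mathbb R}$, with $\dim Z<k$, such that:*

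(i) *for each $l$ there is an affine function $h_l$ equal to $1$ on $A_l$ and to $0$ on $A\smallsetminus A_l$;*

(ii) *the images in $M_{\mathbb R}/Z$ of the subspaces $U_l:=\operatorname{span}(A_l-A_l)$ form a direct sum.*

## 2. Newton numbers of fans

In this section $\Sigma$ is a marked fan on a cone $C\subseteq N_{\mathbb R}$ of dimension $d$. For $\rho\in\Sigma$, let $\operatorname{mult}(\rho)$ be the index in $N\cap\operatorname{span}(\rho)$ of the subgroup generated by the marked vectors of $\rho$.

**Definition 2.1.** For a face $F$ of $C$, let $a(F)$ be the number of maximal cones of $\Sigma_F$, and let $u(F)$ be the sum of their multiplicities. We set
$$\lambda(\Sigma):=\sum_F(-1)^{d-\dim F}a(F),\qquad \nu(\Sigma):=\sum_F(-1)^{d-\dim F}u(F),$$
and we call $\nu(\Sigma)$ the *Newton number* of $\Sigma$.

When $C$ is the standard orthant and $\Sigma$ comes from a Newton diagram, $\nu(\Sigma)$ is Kouchnirenko's number [Kou76]. When $C$ is simplicial, $\lambda(\Sigma)$ is the value at $1$ of a local $h$-polynomial, or of its relative version, and these are known to be nonnegative [Sta92, Ath12, KS16]. We treat almost simplicial cones as well. The basis constructed below follows the decomposition argument for pure sheaves on fans in [BBFK02].

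**Proposition 2.2.** *If $C$ is almost simplicial, then $\lambda(\Sigma)\geq0$. If moreover $C$ is pointed and has $e$ extremal rays, then $\lambda(\Sigma)\geq e-d$.*

*Proof.* For a face $F$ of $C$, let $R_F$ be the Stanley–Reisner ring of $\Sigma_F$ over $\mathbb R$. It has one variable $x_v$ for each marked vector $v\in F$. Let $K_F$ be the ring of polynomial functions on $\operatorname{span}(F)$. We let a linear form $\ell$ act on $R_F$ as $\sum_v\ell(v)x_v$.

Unless $F=\{0\}$, the simplicial complex of $\Sigma_F$ is a ball or a sphere. So $R_F$ is Cohen–Macaulay, and a basis of linear forms gives a system of parameters. Therefore $R_F$ is a free graded $K_F$-module of rank $a(F)$, see [Sta96, §II.4 and §III.2]. Let $\overline R_F$ be the quotient of $R_F$ by the linear forms. Then $\dim\overline R_F=a(F)$, and homogeneous elements form a $K_F$-basis of $R_F$ exactly when their classes form a basis of $\overline R_F$.

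For a face $H\subseteq F$, the restriction $R_F\to R_H$ sets to zero the variables outside $H$. It is compatible with $K_F\to K_H$.

The *carrier* of a nonzero monomial of $R_C$ is the smallest face of $C$ containing the marked vectors which occur in it. The monomial has nonzero restriction to $H$ exactly when its carrier is contained in $H$.

We construct, by induction on the dimension, a set $B_F$ of monomials with carrier $F$ for every proper face $F$, in such a way that
$$\bigsqcup_{H\subseteq F}B_H\ \text{ is a $K_F$-basis of }R_F.\tag{2}$$
Let $F$ be a face, possibly equal to $C$, whose proper faces have already been treated. Set $B:=\bigsqcup_{H\subsetneq F}B_H$.

*Step 1: $B$ is linearly independent in $\overline R_F$.* Suppose there is a nontrivial relation. Choose $H$ minimal such that some element of $B_H$ occurs in it, and restrict the relation to $H$. By minimality, only the terms from $B_H$ survive. This gives a nontrivial relation in $\overline R_H$, contradicting (2) for $H$.

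*Step 2: if $F$ is simplicial, then $B$ and the monomials with carrier $F$ generate $R_F$ over $K_F$.* Choose linear coordinates on $\operatorname{span}(F)$ such that $F=\{z_1\geq0,\dots,z_k\geq0\}$. Let $F_i=F\cap\{z_i=0\}$, for $i=1,\dots,k$, be the facets of $F$. Given $x\in R_F$, we use (2) to write
$$x|_{F_i}=\sum_{H\subseteq F_i}\ \sum_{\mu\in B_H}p_{\mu,i}\,\mu,\qquad p_{\mu,i}\in K_{F_i}.$$

Fix $\mu\in B_H$. If $H\subseteq F_i\cap F_j$, then (2) for $F_i\cap F_j$ shows that $p_{\mu,i}$ and $p_{\mu,j}$ agree on $\{z_i=z_j=0\}$. Thus a monomial in the coordinates which involves neither $z_i$ nor $z_j$ has the same coefficient in both. It follows that there is $p_\mu\in K_F$ restricting to $p_{\mu,i}$ for every $F_i\supseteq H$.

Now $x-\sum_{\mu\in B}p_\mu\mu$ restricts to zero on every facet of $F$. So it is a linear combination of monomials with carrier $F$, which proves Step 2.

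A proper face $F$ is simplicial. By the two steps, $B$ can be completed to a basis of $\overline R_F$ by monomials with carrier $F$. We take these as $B_F$, and the construction is complete.

By (2) we have $a(F)=\sum_{H\subseteq F}|B_H|$ for $F\neq C$. Euler's relation gives $\sum_{F\supseteq H}(-1)^{d-\dim F}=0$ for $H\neq C$. Hence
$$\lambda(\Sigma)=a(C)-\sum_{H\neq C}|B_H|.$$
By Step 1 applied to $C$, this is the dimension of the graded vector space
$$Q:=\overline R_C\Big/\operatorname{span}\Big(\bigsqcup_{H\neq C}B_H\Big).$$
In particular $\lambda(\Sigma)\geq 0$.

Suppose finally that $C$ is pointed. We may assume $d\geq2$, since otherwise $e=d$. Let $e'$ be the number of rays of $\Sigma$, so that $\overline R_C$ has dimension $e'-d$ in degree one. We have $B_{\{0\}}=\{1\}$, and $B_H=\emptyset$ for every extremal ray $H$, because $a(H)=1$. So the sets $B_H$ contain in total at most $e'-e$ monomials of degree one, and $\dim Q\geq e-d$. ∎

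For $\sigma\in\Sigma$ with marked vectors $v_1,\dots,v_s$, let $b(\sigma)$ be the number of points of $N$ of the form $\sum g_iv_i$ with all $g_i\in(0,1)$. Thus $b(\{0\})=1$. As in [BM85], we sort the lattice points of a fundamental parallelepiped by their support and obtain
$$\operatorname{mult}(\rho)=\sum_{\sigma\text{ face of }\rho}b(\sigma).\tag{3}$$

**Corollary 2.3.** *If $C$ is almost simplicial, then $\nu(\Sigma)\geq\lambda(\Sigma)\geq0$.*

*Proof.* For $\sigma\in\Sigma$, let $\Sigma/\sigma$ be the fan in $N_{\mathbb R}/\operatorname{span}(\sigma)$ formed by the images of the cones containing $\sigma$. Its support is the image of $C$. The faces of this image are the images of the faces $F\supseteq\sigma$ of $C$. If $F$ is simplicial, so is its image. Hence the support of $\Sigma/\sigma$ is almost simplicial.

The maximal cones of $\Sigma/\sigma$ in the image of $F$ correspond to the maximal cones of $\Sigma_F$ containing $\sigma$. So (3) gives
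$$\nu(\Sigma)=\sum_{\sigma\in\Sigma}b(\sigma)\,\lambda(\Sigma/\sigma).$$
Every term is nonnegative by Proposition 2.2, and the term $\sigma=\{0\}$ is $\lambda(\Sigma)$. ∎

## 3. Nonnegativity

We now express the invariants of $P$ through Newton numbers, in two ways. The first uses a triangulation and applies to every $\delta_j$. For $j=0$ it corresponds to the alternating sums over massive simplices in [GKZ94, Ch. 11, §3].

**Theorem 3.1.** *Let $P$ be a lattice polytope whose facets are simple. Then $\delta_j(P)\geq0$ for every $j\geq0$, and $c_t(P)\geq0$ for every $t\geq1$.*

*Proof.* Choose a triangulation $T$ of $P$ with vertices in $M$. It induces a triangulation $T_F$ of each face $F$.

Let $\tau\in T$ be a nonempty simplex. The images of the cones over the simplices $\rho\supseteq\tau$ form a fan $\Sigma_\tau$ on $C_\tau$. We mark it with the images of the vertices of the link of $\tau$. If $\overline\rho\in\Sigma_\tau$ is the cone given by $\rho$, multiplicativity of indices yields
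$$\operatorname{Vol}(\rho)=\operatorname{Vol}(\tau)\operatorname{mult}(\overline\rho).$$

A maximal simplex of $T_F$ has $\binom{\dim F+1}{j+1}$ faces of dimension $j$. Therefore
$$\binom{\dim F+1}{j+1}\operatorname{Vol}(F)=\sum_{\substack{\tau\in T_F\\ \dim\tau=j}}\operatorname{Vol}(\tau)\sum_{\substack{\rho\in T_F\text{ maximal}\\ \rho\supseteq\tau}}\operatorname{mult}(\overline\rho).$$
Multiplying by $(-1)^{n-\dim F}$ and summing over $F$, we get
$$\delta_j(P)=\sum_{\substack{\tau\in T\\ \dim\tau=j}}\operatorname{Vol}(\tau)\,\nu(\Sigma_\tau).$$
Each term is nonnegative by Remark 1.1 and Corollary 2.3. The statement on $c_t$ follows from (1). ∎

The second expression applies to $c_1$, and it is the one we use for the case of equality. Fix a set $A\subset M$ with convex hull $P$, and for each face $G$ set
$$\nu(G):=\sum_{F\supseteq G}(-1)^{n-\dim F}u(G,F).$$
The next result extends [GKZ94, Ch. 11, Theorem 1.6] beyond the quasi-smooth case.

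**Theorem 3.2.** *Let $P$ be a lattice polytope whose facets are simple. Then $\nu(G)\geq0$ for every face $G$. Hence the alternating product $\prod_FE_F^{(-1)^{n-\dim F}}$ is a polynomial, of degree*
$$c_1(P)=\sum_Gi(G)\,\nu(G)\deg\Delta_G.\tag{4}$$
*Moreover $c_1(P)\geq\deg\Delta_A+2f_1-nf_0$.*

*Proof.* The exponent of $\Delta_G$ in the alternating product is $i(G)\nu(G)$. Taking degrees and using Theorem 1.2 gives (4).

We have $\nu(P)=1$. Let $G\neq P$. The cone $C_G$ is pointed and generated by the image of $A\smallsetminus G$. So the cones over the bounded faces of $\Gamma_G$ form a fan with support $C_G$.

Triangulate the complex of these faces using only their vertices. The result is a fan $\Sigma$ on $C_G$, marked by those vertices. The closure of $C_G\smallsetminus\Gamma_G$ is the union of the simplices spanned by the origin and the marked vectors of a cone of $\Sigma$. Thus $u(G,F)$ is the number $u$ of Definition 2.1 for the face of $C_G$ corresponding to $F$. We conclude that $\nu(G)=\nu(\Sigma)$, which is nonnegative by Remark 1.1 and Corollary 2.3.

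If $G=v$ is a vertex lying on $e_v$ edges, then $C_v$ has dimension $n$ and has $e_v$ extremal rays. Proposition 2.2 and Corollary 2.3 give $\nu(v)\geq e_v-n$. We now keep in (4) only the terms of $P$ and of the vertices, and use $\sum_ve_v=2f_1$. ∎

## 4. Twisted Cayley sums over a simplex

In this section we study the polytopes which appear in the case of equality. The following notion is the special case of [CDR08, Definition 3.5] in which the image polytope is a simplex.

**Definition 4.1.** Let $\pi\colon M\to\Lambda$ be a surjection of lattices such that $S:=\pi(P)$ is a simplex, with vertices $s_0,\dots,s_m$. Set $R_i:=P\cap\pi^{-1}(s_i)$ and $r:=n-m$. We say that $P$ is a *twisted Cayley sum over $S$* if:

(i) $P=\operatorname{Conv}(R_0,\dots,R_m)$;

(ii) the $R_i$ have dimension $r$ and, once translated into $(\ker\pi)_{\mathbb R}$, have the same normal fan.

We allow $r=0$, in which case $P=S$.

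**Definition 4.2.** For a full-dimensional lattice simplex $S\subset\Lambda_{\mathbb R}$ with vertices $s_0,\dots,s_m$, set
$$\operatorname{Box}(S):=\Big\{g\in[0,1)^{m+1}\ \Big|\ \sum_ig_i(s_i,1)\in\Lambda\oplus\mathbb Z\Big\},\qquad w(S):=\max_{g\in\operatorname{Box}(S)}|\operatorname{supp}g|.$$

The set $\operatorname{Box}(S)$ is a group under addition modulo $1$. It has order $\operatorname{Vol}(S)$ and determines $S$ up to isomorphism. In particular $w(S)=0$ exactly when $S$ is unimodular.

**Proposition 4.3.** *Let $P$ be a twisted Cayley sum over a simplex $S$ of dimension $m$, and set $\varepsilon:=2m-w(S)-n$. Suppose that $\varepsilon\geq0$. Then $\delta_j(P)=0$ for $0\leq j<\varepsilon$, and $\delta_\varepsilon(P)>0$.*

*Proof.* Each cone $\gamma$ of the common normal fan determines faces $R_i^\gamma$ of the $R_i$. They are all parallel to one subspace $L_\gamma\subseteq(\ker\pi)_{\mathbb R}$, and have the same dimension $q=q(\gamma)$ as $L_\gamma$. The faces of $P$ are exactly the polytopes
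$$F(I,\gamma):=\operatorname{Conv}(R_i^\gamma\mid i\in I),\qquad\emptyset\neq I\subseteq\{0,\dots,m\}.$$
Indeed, the restriction of a linear function to $\ker\pi$ selects $\gamma$. By adding an affine function pulled back from $S$, we can prescribe the set $I$ where the minimum is attained. We have $\dim F(I,\gamma)=q+|I|-1$.

We compute the volume of $F=F(I,\gamma)$. Choose a vertex $p_i$ of each $R_i^\gamma$ and set
$$\operatorname{Box}_\gamma:=\Big\{g\in[0,1)^{m+1}\ \Big|\ \sum_ig_i(p_i,1)\in\widetilde M+L_\gamma\Big\},$$
where $L_\gamma$ is placed at height zero. Then $\operatorname{Box}_\gamma\subseteq\operatorname{Box}(S)$. Equality holds when $q=r$, because $\pi$ is surjective.

The vectors $(p_i,1)$, $i\in I$, identify $\langle F\rangle/L_\gamma$ with $\mathbb R^I$. The image of $\widetilde M\cap\langle F\rangle$ contains $\mathbb Z^I$, with index
$$k(I,\gamma):=|\{g\in\operatorname{Box}_\gamma\mid\operatorname{supp}g\subseteq I\}|.$$
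The face $F$ maps onto the standard simplex of $\mathbb R^I$, and the fiber over $\beta$ is $\sum\beta_iR_i^\gamma$.

Let $\operatorname{vol}$ be the Lebesgue measure on $L_\gamma$ for which $M\cap L_\gamma$ has covolume one. By Minkowski's theorem,
$$\operatorname{vol}\Big(\sum_i\beta_iR_i^\gamma\Big)=\sum_{\alpha\in\mathbb Z_{\geq0}^{m+1},\ |\alpha|=q}V_\gamma(\alpha)\frac{\beta^\alpha}{\alpha!}.$$
The mixed volumes $V_\gamma(\alpha)$ are positive, since each $R_i^\gamma$ has dimension $q$. For $q=0$ we have $V_\gamma(0)=1$. If $\operatorname{supp}\alpha\subseteq I$, the integral of $\beta^\alpha/\alpha!$ over the standard simplex is $1/(q+|I|-1)!$. Hence
$$\operatorname{Vol}F(I,\gamma)=k(I,\gamma)\sum_{|\alpha|=q,\ \operatorname{supp}\alpha\subseteq I}V_\gamma(\alpha).\tag{5}$$

Consider the polynomial
$$D(y):=\sum_F(-1)^{n-\dim F}(1+y)^{\dim F+1}\operatorname{Vol}(F),$$
in which $y^{j+1}$ has coefficient $\delta_j(P)$. We substitute (5) and sum first over $I$. For a subset $J\subseteq\{0,\dots,m\}$ with $s$ elements,
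$$\sum_{I\supseteq J}(-1)^{m+1-|I|}(1+y)^{|I|}=(1+y)^s\,y^{m+1-s}.$$
We apply this to $J=\operatorname{supp}g\cup\operatorname{supp}\alpha$. The set $I=\emptyset$ does not give a face. It occurs only when $J=\emptyset$, which forces $q=0$, so it affects only the constant term. Thus, up to an additive constant,
$$D(y)=\sum_\gamma\ \sum_{g\in\operatorname{Box}_\gamma}\ \sum_{|\alpha|=q}(-1)^{r-q}\,V_\gamma(\alpha)\,(1+y)^{q+s}\,y^{m+1-s},\tag{6}$$
where $s=|\operatorname{supp}g\cup\operatorname{supp}\alpha|$.

In every term we have $s\leq w(S)+q\leq w(S)+r$, so $m+1-s\geq\varepsilon+1$. This gives $\delta_j(P)=0$ for $j<\varepsilon$.

A term contributes to $\delta_\varepsilon(P)$ only if $s=w(S)+r$. In that case $q=r$, and the contribution is $V_\gamma(\alpha)>0$. Such terms exist: take $g\in\operatorname{Box}(S)$ with support of size $w(S)$, and let $\alpha$ be the indicator vector of $r$ indices outside $\operatorname{supp}g$. This is possible because $m+1-w(S)=\varepsilon+r+1$. ∎

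The next lemma produces twisted Cayley sums. For very ample polytopes, a fibration of this kind is obtained in [CDR08] from a covering family of lines. Here we argue directly on the polytope.

**Lemma 4.4.** *Let $P$ be simple, and let $h$ be a nonconstant affine function taking only the values $0$ and $1$ on the vertices of $P$. Then $P$ is a twisted Cayley sum over a simplex, in such a way that $h$ is constant on each $R_i$.*

*Proof.* Let $Q_0$ and $Q_1$ be the faces where $h=0$ and $h=1$. Let $\mathcal F_0$ and $\mathcal F_1$ be the sets of facets containing $Q_0$ and $Q_1$ respectively. These sets are nonempty. They are disjoint, because $Q_0\cup Q_1$ contains all vertices. Write $\mathcal F:=\mathcal F_0\cup\mathcal F_1=\{F_0,\dots,F_m\}$.

The function $h$ is nonnegative on $P$ and vanishes there exactly on $Q_0$. So it is a combination, with positive coefficients, of the inner equations of the facets in $\mathcal F_0$. The same holds for $1-h$ and $\mathcal F_1$. Hence there are inner equations $\beta_i$ of the $F_i$ such that
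$$h=\sum_{F_i\in\mathcal F_0}\beta_i,\qquad\beta_0+\dots+\beta_m=1.$$

Let $v\in Q_0$ be a vertex. An edge at $v$ which leaves a facet of $\mathcal F_0$ ends at a vertex $v'\in Q_1$, and $v'$ lies on every facet of $\mathcal F_1$. Since $P$ is simple, exactly one facet through $v'$ misses $v$. So $v$ lies on all facets of $\mathcal F$ except at most one. The same holds for the vertices of $Q_1$. As $\sum\beta_i=1$, the map $\beta=(\beta_0,\dots,\beta_m)$ sends each vertex of $P$ to one of the standard basis vectors $e_0,\dots,e_m$.

Suppose that $\beta(v)=e_i$. Then $v$ lies on $m$ facets of $\mathcal F$ and on $r=n-m$ other facets. For $j\neq i$, the edge at $v$ which leaves $F_j$ ends at a vertex $v_j$ with $\beta(v_j)=e_j$. This vertex lies on the same $r$ facets outside $\mathcal F$ as $v$. In particular $\beta(P)$ is the whole standard simplex.

Let $L$ be the common kernel of the linear parts of the $\beta_i$. It is a rational subspace of dimension $r$. Set $\Lambda:=M/(M\cap L)$ and let $\pi$ be the projection. Then $\pi(P)$ is a simplex, and $P$ is the convex hull of the faces $R_i=\bigcap_{j\neq i}F_j$, which have dimension $r$.

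The normal cone of $R_i$ at $v$ is generated by the restrictions to $L$ of the normals of the $r$ facets through $v$ outside $\mathcal F$. So it equals the normal cone of $R_j$ at $v_j$, and all the $R_i$ have the same normal fan. Finally $h$ is a sum of some of the $\beta_i$, hence it is constant on each $R_i$. ∎

## 5. The case of equality

**Theorem 5.1.** *Let $P$ be a lattice polytope of dimension $n$ whose facets are simple, and let $t\geq1$. Then $c_t(P)=0$ if and only if $P$ is a twisted Cayley sum over a lattice simplex $S$ with $2\dim S-w(S)-n\geq t$.*

*Proof.* If $P$ has this form, then $\delta_0(P)=\dots=\delta_{t-1}(P)=0$ by Proposition 4.3, and $c_t(P)=0$ by (1).

Conversely, suppose that $c_t(P)=0$. By (1) and Theorem 3.1 we have $\delta_j(P)=0$ for $j<t$. In particular $c_1(P)=0$. Let $A$ be the set of vertices of $P$. Theorem 3.2 shows that $P$ is simple and $\Delta_A=1$, and more generally that
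$$\nu(G)\deg\Delta_G=0\quad\text{for every face }G.\tag{7}$$

Take $A_l$, $h_l$, $U_l$, $Z$ and $k$ as in Theorem 1.3. Since $k\geq1$, the function $h_0$ is not constant. Lemma 4.4 applied to $h_0$ presents $P$ as a twisted Cayley sum over a simplex $S$. Set $m:=\dim S$, $r:=n-m$ and $L:=(\ker\pi)_{\mathbb R}$.

We first show that $r<m$. Each of the two faces $\{h_0=1\}$ and $\{h_0=0\}$ contains some $R_i$. From the first we get $L\subseteq U_0$. Hence the linear parts of all the $h_l$ vanish on $L$. These linear parts span a space of dimension $k$, so $k\leq n-r=m$.

From the second face, every $x\in L$ can be written as $\sum_{a\in A\smallsetminus A_0}x_aa$ with $\sum x_a=0$. Applying the linear part of $h_l$ gives $\sum_{a\in A_l}x_a=0$ for each $l\geq1$, so $x\in U_1+\dots+U_k$. By Theorem 1.3 (ii),
$$L\subseteq U_0\cap(U_1+\dots+U_k)\subseteq Z.$$
Therefore $r\leq\dim Z<k\leq m$.

Next we show that $w(S)<m-r$. Suppose not. Then there are $g\in\operatorname{Box}(S)$ and $W\subseteq\operatorname{supp}g$ with $|W|=m-r\geq1$. Consider the face
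$$G:=\operatorname{Conv}(R_i\mid i\notin W).$$
We prove that it violates (7).

If $r=0$, then $G$ is a vertex and $\deg\Delta_G=1$. If $r\geq1$, then $A\cap G$ is, in the lattice that it generates, the Cayley configuration of $r+1$ full-dimensional subsets of $\mathbb Z^r$. By the Cayley trick [GKZ94, Ch. 9, Proposition 1.7], $\Delta_G$ is the resultant of $r+1$ Laurent polynomials in $r$ variables with these supports. This resultant is not constant [GKZ94, Ch. 8, §1]. So $\deg\Delta_G>0$ in both cases.

The barycentric coordinates $\beta_i$ of $S$ extend to linear functions on $\widetilde M_{\mathbb R}$. Those with $i\in W$ identify $(N_G)_{\mathbb R}$ with $\mathbb R^W$, and they map $A\smallsetminus G$ onto the standard basis. Hence $C_G$ is the positive orthant, and $\nu(G)$ is the Newton number of the fan of its faces, marked by the standard basis. By (3) and inclusion–exclusion, $\nu(G)$ is the number of points of $N_G$ in $(0,1)^W$.

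Since $\pi$ is surjective, some point of $\widetilde M$ has $\beta_i=g_i$ for all $i$. Its image in $N_G$ lies in $(0,1)^W$. Thus $\nu(G)>0$, contradicting (7).

We have shown that $\varepsilon:=2m-w(S)-n=m-r-w(S)$ is positive. Proposition 4.3 gives $\delta_\varepsilon(P)>0$, and therefore $\varepsilon\geq t$. ∎

**Corollary 5.2.** *Let $P$ be a lattice polytope whose facets are simple. If $c_1(P)=0$, then $P$ has lattice width one.*

*Proof.* Let $S$ be the simplex given by Theorem 5.1, and let $m$ be its dimension. Since $n\geq m$, we have $w(S)\leq m-1$.

Consider the characters $\chi_i(g):=\exp(2\pi\sqrt{-1}\,g_i)$ of $\operatorname{Box}(S)$. Every $g$ has a zero among $g_1,\dots,g_m$, so $\prod_{i=1}^m(1-\chi_i)$ vanishes identically. Expand this product and sum over $\operatorname{Box}(S)$. The term $1$ has nonzero sum, so $\prod_{i\in I}\chi_i$ must be trivial for some nonempty $I\subseteq\{1,\dots,m\}$.

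This means that the affine function $\sum_{i\in I}\beta_i$ takes integer values on $M$. It maps $P$ onto $[0,1]$. ∎

*Example* 5.3 (Low dimensions). For $n\leq3$, Theorem 5.1 applies to every lattice polytope. The table lists those with $c_1(P)=0$. Here $e_1,\dots,e_n$ is a basis of $M$, and $c_t(P)=0$ exactly when $t\leq\varepsilon$.

| $n$ | $P$ | $\dim S$ | $w(S)$ | $\varepsilon$ |
|---|---|---|---|---|
| $1,2,3$ | unimodular simplex | $n$ | $0$ | $n$ |
| $3$ | $\operatorname{Conv}(0,ke_1,e_2,e_3)$, $k\geq2$ | $3$ | $2$ | $1$ |
| $3$ | $\operatorname{Conv}(0,2e_1,2e_2,e_3)$ | $3$ | $2$ | $1$ |
| $3$ | Cayley sum of three parallel segments of positive length | $2$ | $0$ | $1$ |

To see that the list is complete, note that $w(S)\neq1$, because $\sum g_i$ is an integer. If $w(S)=2$, any two nonzero elements $g,g'\in\operatorname{Box}(S)$ have intersecting supports. If all these supports coincide, we get the second row. If $g$ and $g'$ have different supports, then $g+g'$ and $g-g'$ both vanish at the common index. So all nonzero entries of $g$ and $g'$ equal $\frac12$, and this leads to the third row.

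*Example* 5.4. Let $S$ be the $6$-dimensional simplex for which $\operatorname{Box}(S)$ is $\frac12$ times the binary simplex code of length $7$. The seven nonzero words of this code have weight $4$. So $w(S)=4$ and $c_1(S)=c_2(S)=0$, although $S$ is not a lattice pyramid.

Moreover $S$ is not an ordinary Cayley sum of two or more polytopes with a common normal fan, since a simplex of that form is unimodular. So ordinary Cayley sums, which suffice in the smooth case [DR06], do not suffice for simple polytopes.

*Example* 5.5. The condition $c_1(P)=0$ is strictly stronger than dual defectivity. Let $S=\operatorname{Conv}(0,2e_1,e_2,e_3)$ and $P=S\times[0,1]$. The lattice points of $P$ have discriminant $1$, see [CDR08, Example 6.4]. Here $\varepsilon=6-2-4=0$, and (6) gives $c_1(P)=2$.

## 6. Arbitrary polytopes

For an arbitrary polytope, nonnegativity is restored by weighting the faces. Let $g([F,P]^*;x)$ be the toric $g$-polynomial of the order dual of the interval $[F,P]$ in the face lattice, and set $\omega(F):=g([F,P]^*;1)$. All weights equal $1$ when $P$ is simple.

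**Proposition 6.1.** *For every lattice polytope $P$ and every $t\geq1$,*
$$\sum_F(-1)^{n-\dim F}\,\omega(F)\,\frac{(\dim F+t)!}{(\dim F)!}\,\operatorname{Vol}(F)\geq0.$$

*Proof.* Choose a regular triangulation $T$ of $P$ with vertices in $M$. By [KS16, Theorem 6.1], for every simplex $\eta\in T$ the relative local $h$-polynomial
$$\sum_{F\supseteq\eta}(-1)^{n-\dim F}\,h(\operatorname{lk}_{T_F}(\eta);x)\,g([F,P]^*;x)$$
has nonnegative coefficients. Call $\ell(\eta)$ its value at $x=1$. Note that $h(\operatorname{lk}_{T_F}(\eta);1)$ is the number of maximal simplices of $T_F$ containing $\eta$.

Apply (3) to the cones over the simplices of $T$, marked by their vertices, and count as in the proof of Theorem 3.1. This gives
$$\sum_F(-1)^{n-\dim F}\omega(F)\binom{\dim F+1}{j+1}\operatorname{Vol}(F)=\sum_{\tau,\sigma}b(\sigma)\,\ell(\sigma\cup\tau)\geq0.$$
Here $\tau$ runs over the $j$-dimensional simplices of $T$, and $\sigma$ over the simplices, possibly empty, whose vertices together with those of $\tau$ span a simplex $\sigma\cup\tau$ of $T$. We conclude by Vandermonde's identity, as in (1). ∎

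*Example* 6.2. For the pyramid over the unit $3$-cube, the only weight different from $1$ is that of the apex, which is $3$. So the value $c_1=-1$ of [JP11] is replaced by $1$.

*Example* 6.3. A companion conjecture in [DR06] states that the polynomial
$$f(P,x):=\sum_F(-x)^{n-\dim F}(\dim F+1)!\;|xF\cap M|,$$
whose coefficient of $x^n$ is $c_1(P)$, has nonnegative coefficients. The counterexamples of [JP11] are not simple, but this statement fails for simplices too.

Let $P$ be the Reeve tetrahedron $\operatorname{Conv}(0,e_1,e_2,e_1+e_2+ke_3)$. Its facets are unimodular, and its Ehrhart polynomial is $\frac k6x^3+x^2+(2-\frac k6)x+1$. Hence
$$f(P,x)=(4k-4)x^3+(24-4k)x+24,$$
and the linear coefficient is negative for $k\geq7$. So Theorem 3.1 does not extend to all the coefficients of $f(P,x)$.
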